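\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}

\title[Biharmonic NLS on the half-line: a short proof]{A short proof of local wellposedness for the biharmonic Schr\"odinger equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \"Ozsar\i\ and Yolcu on local wellposedness in $H^s(\R_+)$, $\frac12<s<\frac92$, $s\ne\frac32$, for the equation $iq_t+\partial_x^4q=\kappa|q|^pq$ with inhomogeneous Dirichlet--Neumann data. First, we obtain the boundary estimates from the dilation symmetry of the clamped operator $\partial_x^4$. Secondly, we estimate the nonlinearity by differences in time. The proof needs no contour integrals, whole-line problem, time trace estimates or fractional chain rule, and it allows more powers $p$. We also show that the flow is Lipschitz exactly when $p\ge\frac{2s}{2s+3}$, which corrects the original statement for small powers.
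\end{abstract}

\keywords{biharmonic Schr\"odinger equation; local wellposedness; inhomogeneous boundary data; spectral measure; space estimates; time estimates}
\subjclass[2010]{35Q55, 35G30, 35B30}
\maketitle
\tableofcontents

\section{Introduction}
We consider the biharmonic nonlinear Schr\"odinger equation (NLS) driven from the endpoint of a half-line:
\begin{align}
&iq_t+\partial_x^4q=f(q),\quad (x,t)\in\R_+\times(0,T),\label{p1}\\
&q(x,0)=q_0(x),\quad x\in\R_+,\label{p2}\\
&q(0,t)=g_0(t),\quad q_x(0,t)=g_1(t),\quad t\in(0,T).\label{p3}
\end{align}
Here $f(q)=\kappa|q|^pq$ with $\kappa\in\mathbb C$ and $p>0$. The data belong to
\begin{equation}\label{data}
H^s(\R_+)\times H^{\sigma_0}(0,T)\times H^{\sigma_1}(0,T),\qquad \sigma_j:=\frac{2s+3-2j}{8}.
\end{equation}
We call them \emph{compatible} if $q_0^{(j)}(0)=g_j(0)$ for each $j\in\{0,1\}$ with $j<s-\frac12$.

Fourth-order dispersion entered the theory of NLS through the work of Karpman and Shagalov \cite{KS}. Local wellposedness of \eqref{p1}--\eqref{p3} is due to \"Ozsar\i\ and Yolcu \cite[Theorem 1.1]{OY}, who followed the scheme of \cite{FHM}. They derive a contour integral formula by the Fokas method, prove time trace estimates on the whole line, and estimate eight boundary integrals in space and in time. They then apply a composition lemma in $H^s$. The cubic problem was treated with boundary forcing operators in \cite{CCG}, and at still lower regularity in \cite{CT} and \cite{XL}. These papers use Bourgain spaces. Like \cite{BSZ} for the classical NLS and the recent work \cite{AMO} on a third-order model, they correct a whole-line solution by an explicit boundary operator.

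We stay on the half-line and use the unitary group of the clamped operator. Several of our tools are well known. Lifting boundary data into a semigroup formula, and testing the result spectrally, is standard in control theory \cite{HR,TW}; see \cite{PSV} for fractional scales. Scaling laws for the Weyl functions of homogeneous operators appear in \cite{HK}. Replacing space derivatives by a time derivative, and contracting in a weaker norm, are ideas of Kato \cite{Kato}. Fractional time regularity was used for NLS by Pecher \cite{Pecher} and by Uchizono and Wada \cite{UW}. Our observation is that scaling alone produces the exponents $\sigma_j$, and that with time differences no boundary trace of the Duhamel term has to be estimated.

\subsection{Main results}
Set $p_s:=\frac{2s}{2s+3}$, and note that $p_s<1$.

\begin{thm}[Local wellposedness]\label{main}
Let $T>0$, $s\in(\frac12,\frac92)$, $s\neq\frac32$, and $p>0$, with $p\ge2$ if $s\ge4$. For compatible data in \eqref{data}, the following hold.
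\begin{itemize}
\item[(i)] Local existence and uniqueness: for some $T_0\in(0,T]$, problem \eqref{p1}--\eqref{p3} has a solution $q\in C([0,T_0];H^s(\R_+))$. On any time interval there is at most one solution in this class.
\item[(ii)] Continuous dependence: one $T_0$ serves for all data in a bounded set $B$. If $p\ge p_s$, the flow $(q_0,g_0,g_1)\mapsto q$ is Lipschitz from $B$ into $C([0,T_0];H^s(\R_+))$.
\item[(iii)] Blow-up alternative: if the supremum $T_{max}$ of the existence times is less than $T$, then $\|q(t)\|_{H^s(\R_+)}\to\infty$ as $t\uparrow T_{max}$.
\end{itemize}
\end{thm}

The condition in (ii) cannot be relaxed.

\begin{thm}[Small powers]\label{small}
Let $s\in(\frac12,4)$, $s\ne\frac32$, $0<p<p_s$ and $\kappa\ne0$. The flow in Theorem \ref{main}(ii) is continuous. However, there is a bounded set of data with $q_0\in C_c^\infty(\R_+)$ and $g_0=g_1=0$ on which it is not Lipschitz for any $T_0>0$.
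\end{thm}

\begin{rem}
The standing assumptions (a1)--(a2) of \cite{OY} say that $p$ is an even integer or $p>\lceil s\rceil-1$. They imply $p>1$ when $s>1$, and $p\ge2$ when $s\ge4$. Thus Theorem \ref{main} contains all of \cite[Theorem 1.1]{OY} except the Lipschitz assertion for $s\le1$ and $p<p_s$. By Theorem \ref{small}, that assertion is false; an example is $s=1$, $p=\frac13$.

The argument of \cite{OY} does not cover $p<1$, because the difference estimate in its Lemma 3.1 then fails. Indeed, for a bump function $\chi\ge0$, the functions $N^{-s}\chi e^{iNx}$ and $N^{-s}\chi(1+e^{iNx})$ are $O(N^{-s})$ apart in $H^s$, while their images under $f$ are at least $cN^{-sp}$ apart. For related phenomena in the classical NLS, see \cite{CFH} and \cite{KK}. We do not discuss the low regularity and global results of \cite{OY}.
\end{rem}

\subsection{Orientation}
Steps 1--3 prove all of Theorem \ref{main} for $p\ge1$, and parts (i) and (iii) for $p<1$.

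\subsubsection*{Step 1 - Homogeneous boundary conditions} We show that $s/4$ time derivatives of the source give $s$ space derivatives of the Duhamel integral.

\subsubsection*{Step 2 - Boundary data} We find the spectral measures of two lifting functions by scaling, and read off the boundary estimates.

\subsubsection*{Step 3 - Contraction} A pointwise inequality for $f$ closes the fixed point argument.

\subsubsection*{Step 4 - Powers below one} We decide for which $p<1$ the flow is Lipschitz.

\section{Linear model}
Throughout this section $s\in[0,\frac92)\setminus\{\frac12,\frac32\}$. We study
\begin{equation}\label{lin}
iq_t+\partial_x^4q=F,\qquad q(\cdot,0)=q_0,\qquad q(0,\cdot)=g_0,\qquad q_x(0,\cdot)=g_1 .
\end{equation}
Function spaces are over $\R_+$ unless stated otherwise, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. We extend $g_j$ to $H^{\sigma_j}(\R)$ by a fixed bounded linear operator. Estimates are made on $[0,T_0]$ with $T_0\le1$, and their constants do not depend on $T_0$. We write $CH^s=C([0,T_0];H^s)$ and $\delta_hu(t)=u(t+h)-u(t)$.

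We use two textbook facts; see \cite[Chapter 1]{LM} and \cite[Section 2.10]{Triebel}.
\begin{itemize}
\item[(F1)] The spaces $H^s$ form a complex interpolation scale. For $0\le s\le2$ with $s\ne\frac12,\frac32$, one has $[L^2,H_0^2]_{s/2}=\{u\in H^s: u^{(j)}(0)=0\text{ for }j<s-\frac12\}$.
\item[(F2)] Multiplication by $1_{(-\infty,t)}$ is bounded on $H^\sigma(\R)$ for $|\sigma|<\frac12$, uniformly in $t$.
\end{itemize}

\subsection{The clamped operator}
Let $A=\partial_x^4$ with domain $H^4\cap H_0^2$. This is the nonnegative self-adjoint operator of the form $\|u''\|^2$ on $H_0^2$. Let $E$ be its spectral resolution. Put $S(t)=e^{itA}$ and $D^s=D((1+A)^{s/4})$. For $u\in H^4$ and $\varphi\in D(A)$, integration by parts gives
\begin{equation}\label{green}
(u'''',\varphi)=(u,A\varphi)+u(0)\overline{\varphi'''(0)}-u'(0)\overline{\varphi''(0)}.
\end{equation}
Our lifting functions are
\[
e_0(x)=e^{-x/\sqrt2}\Big(\cos\frac x{\sqrt2}+\sin\frac x{\sqrt2}\Big),\qquad e_1(x)=\sqrt2\,e^{-x/\sqrt2}\sin\frac x{\sqrt2}.
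\]
They satisfy $e_j''''=-e_j$ and $e_j^{(l)}(0)=\delta_{jl}$ for $j,l\in\{0,1\}$.

\begin{lem}\label{dom}
Up to equivalence of norms, $D^s$ is the subspace of $H^s$ on which $u^{(j)}(0)=0$ for each $j\in\{0,1\}$ with $j<s-\frac12$.
\end{lem}
\begin{proof}
Since $D^2=H_0^2$, the case $s\le2$ is (F1). For $s=2$ and $s=4$, the inclusion $D^s\to H^s$ is bounded, and so is the projection $u\mapsto u-u(0)e_0-u'(0)e_1$ from $H^s$ to $D^s$. Interpolation settles $2\le s\le4$. For $s>4$, $u\in D^s$ means that $u\in D^4$ and $u''''\in D^{s-4}=H^{s-4}$.
\end{proof}

\subsubsection*{Notion of solution}
Suppose $q,F\in CL^2$ satisfy the equation in \eqref{lin} as distributions. For $\eta\in C_c^\infty(0,T_0)$, the equation shows that $q_\eta=\int\eta q\,dt$ lies in $H^4$. The boundary conditions mean that $q_\eta^{(j)}(0)=\int\eta g_j\,dt$ for all $\eta$. This defines the Neumann trace also for $s<\frac32$. If $q\in CH^s$ and $j<s-\frac12$, it says that $\partial_x^jq(0,t)=g_j(t)$ for every $t$. By \eqref{green}, the equation and the boundary conditions together are equivalent to
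\begin{equation}\label{weak}
i\frac d{dt}(q,\varphi)+(q,A\varphi)=(F,\varphi)-g_0\overline{\varphi'''(0)}+g_1\overline{\varphi''(0)}\quad\text{for all }\varphi\in D(A).
\end{equation}
Solutions of \eqref{lin} in $CL^2$ are unique. Indeed, if all data vanish, then $y=E([0,\Lambda])q$ solves $y'=iAy$, $y(0)=0$, in a space where $A$ is bounded. Hence $y=0$ for every $\Lambda$.

\subsection{Homogeneous boundary conditions}
If $g_0=g_1=0$, the solution of \eqref{lin} is $S(t)q_0+\I F(t)$, where
\[
\I F(t):=-i\int_0^tS(t-\tau)F(\tau)\,d\tau.
\]
We measure time regularity by the modulus of continuity
\[
\omega_u(h):=\sup\{\|u(t)-u(t')\|:\ t,t'\in[0,T_0],\ |t-t'|\le h\}.
\]
For $0<s<4$ and a function $a$ of $h$, put $[a]_s^2:=\sum_{h\in2^{\mathbb Z}}h^{-s/2}|a(h)|^2$. Then
\begin{equation}\label{dyadic}
[e^{ih\lambda}-1]_s\simeq[\min(1,h\lambda)]_s\simeq\lambda^{s/4},\qquad\lambda\ge0.
\end{equation}
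The upper bounds are geometric series, and the lower bounds come from the term with $1\le h\lambda<2$. By the spectral theorem, for every $\phi\in L^2$,
\begin{equation}\label{Dnorm}
\|\phi\|_{D^s}\simeq\|\phi\|+\big[\|(S(h)-1)\phi\|\big]_s,\qquad0<s<4.
\end{equation}
Define Banach spaces $Y^s$ by $Y^0=CL^2$ and
\[
\|u\|_{Y^s}:=\|u\|_{Y^0}+\begin{cases}[\omega_u]_s,&0<s<4,\\ \|u_t\|_{Y^{s-4}},&4\le s<\frac92.\end{cases}
\]
Our solution space is $X^s:=CH^s\cap Y^s$.

\begin{lem}\label{duh}
One has $\|S(\cdot)\phi\|_{X^s}\lesssim\|\phi\|_{D^s}$ and
\[
\|\I F\|_{X^s}\lesssim\begin{cases}T_0^{1-s/4}\|F\|_{Y^s},&s<4,\\ \|F(0)\|_{H^1}+T_0^{1/2}\big(\|F\|_{Y^s}+\|F\|_{CH^1}\big),&s\ge4.\end{cases}
\]
\end{lem}
\begin{proof}
The case $s=0$ is clear. Let $0<s<4$. The first estimate follows from Lemma \ref{dom}, \eqref{dyadic} and $\omega_{S(\cdot)\phi}(h)\le\|\min(2,hA)\phi\|$. Put $v=\I F$. Subtracting $v(t)$ from $S(h)v(t)=-i\int_{-h}^{t-h}S(t-\tau)F(\tau+h)\,d\tau$, we get
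\begin{equation}\label{shift}
\Big\|(S(h)-1)v(t)+i\int_0^{(t-h)_+}S(t-\tau)\delta_hF(\tau)\,d\tau\Big\|\le2\min(h,T_0)\|F\|_{Y^0}.
\end{equation}
Therefore
\begin{equation}\label{major}
\|(S(h)-1)v(t)\|\le m(h):=T_0\,\omega_F(h)+2\min(h,T_0)\|F\|_{Y^0}.
\end{equation}
We also have
\begin{equation}\label{step}
\|v(t+h)-S(h)v(t)\|\le h\|F\|_{Y^0},\qquad 0\le t\le t+h\le T_0,
\end{equation}
so $\omega_v\le2m$. By \eqref{dyadic}, $[m]_s\lesssim T_0^{1-s/4}\|F\|_{Y^s}$. This bounds $v$ in $Y^s$ and, by \eqref{Dnorm}, $v(t)$ in $D^s$. Since $m$ does not depend on $t$, dominated convergence in \eqref{Dnorm} shows that $v$ is continuous in $D^s$.

Let $s\ge4$. The first estimate follows from $\partial_tS(t)\phi=iS(t)A\phi$ and the case $s-4$. Since $F$ is $C^1$ in time,
\[
v_t=-iS(t)F(0)+\I F_t,\qquad\partial_x^4v=F-iv_t.
\]
The case $s-4$ bounds $v_t$ in $X^{s-4}$, because $H^1\subset D^{s-4}$. It remains to bound $F$ in $CH^{s-4}$, and for this we interpolate:
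\[
\|F(t)-F(0)\|_{H^{1/2}}\lesssim\big(T_0\|F_t\|_{Y^0}\big)^{1/2}\|F\|_{CH^1}^{1/2}.\qedhere
\]
\end{proof}

\subsection{Boundary data-to-solution operator}
The next lemma takes the place of the explicit solution formula.

\begin{lem}[Scaling]\label{scal}
For $j=0,1$, the measure $\mu_j=\|E(\cdot)e_j\|^2$ on $[0,\infty)$ is
\[
d\mu_j(\lambda)=c_j\,\lambda^{\frac{3-2j}4}(1+\lambda)^{-2}\,d\lambda
\]
for some constant $c_j$.
\end{lem}
\begin{proof}
Taking $u=e_j$ in \eqref{green} gives $|((1+A)\varphi,e_j)|=|\varphi^{(3-j)}(0)|$ for $\varphi\in D(A)$. Let $V_\Lambda$ be the unit ball of the range of $E([0,\Lambda])$. Then
\[
n(\Lambda):=\int_{[0,\Lambda]}(1+\lambda)^2d\mu_j=\|(1+A)E([0,\Lambda])e_j\|^2=\sup_{\varphi\in V_\Lambda}|\varphi^{(3-j)}(0)|^2.
\]
The unitary dilation $\varphi\mapsto r^{1/2}\varphi(r\,\cdot)$ conjugates $A$ to $r^4A$, so it maps $V_1$ onto $V_{r^4}$. It multiplies $|\varphi^{(3-j)}(0)|^2$ by $r^{7-2j}$. Hence $n(\Lambda)=n(1)\Lambda^{(7-2j)/4}$ for all $\Lambda>0$, which is the claim.
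\end{proof}

Fix $j\in\{0,1\}$. For $k\in C_c^\infty(\R)$, let $k^t=1_{(-\infty,t)}k$ and
\[
Jk(t):=\int_{-\infty}^tk(\tau)S(t-\tau)e_j\,d\tau=S(t)\,\widehat{k^t}(A)e_j,
\]
where $\widehat k(\lambda)=\int e^{-i\lambda\tau}k(\tau)\,d\tau$. Then $Jk(t)\in D(A)$ and $(i\partial_t+A)Jk=ike_j$. For $g\in C_c^\infty(\R)$, define
\begin{equation}\label{K}
K_jg:=g\,e_j-J(g'+ig)=-i(1+A)Jg.
\end{equation}
The two expressions agree by an integration by parts in $\tau$. The first shows that $z=K_jg$ solves $iz_t+\partial_x^4z=0$ with $\partial_x^lz(0,t)=\delta_{jl}\,g(t)$ for $l=0,1$.

\begin{lem}\label{bdry}
One has $\|K_jg\|_{X^s}\lesssim\|g\|_{H^{\sigma_j}(\R)}$.
\end{lem}
\begin{proof}
\emph{Space estimate.} By Lemma \ref{scal}, for every $t\in\R$,
\[
\|Jk(t)\|_{D^s}\lesssim\|k^t\|_{H^{\sigma_j-1}(\R)},\qquad\|(1+A)Jk(t)\|_{D^s}\lesssim\|k^t\|_{H^{\sigma_j}(\R)}.
\]
Our conditions on $s$ give $0<\sigma_j<\frac32$ and $\sigma_j\neq\frac12$. If $\sigma_j<\frac12$, we apply (F2) to the second expression in \eqref{K}. If $\sigma_j>\frac12$, then $|\sigma_j-1|<\frac12$ and $|g(t)|\lesssim\|g\|_{H^{\sigma_j}(\R)}$, so we apply (F2) to the first. In both cases
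\begin{equation}\label{space}
\sup_{t\in\R}\|K_jg(t)\|_{H^s}\lesssim\|g\|_{H^{\sigma_j}(\R)}.
\end{equation}
Moreover, $|\widehat{k^t}(\lambda)|\le C_k(1+|\lambda|)^{-1}$ and $\sigma_j-1<\frac12$. By dominated convergence, $Jk$ and hence $K_jg$ are continuous in $H^s$.

\emph{Time estimate.} The operator $K_j$ commutes with time translations. Applying \eqref{space} with $s=0$ to differences of translates of $g$, we find
\[
\omega_{K_jg}(h)^2\lesssim\int_\R\min(1,h|\lambda|)^2(1+|\lambda|)^{\frac{3-2j}4}|\widehat g(\lambda)|^2\,d\lambda.
\]
For $0<s<4$, \eqref{dyadic} gives $[\omega_{K_jg}]_s\lesssim\|g\|_{H^{\sigma_j}(\R)}$. For $s\ge4$, apply the case $s-4$ to $\partial_tK_jg=K_jg'$.
\end{proof}

\subsection{Representation formula}
Extend $K_j$ to $H^{\sigma_j}(\R)$ by density. For compatible data $d=(q_0,g_0,g_1)$, put
\[
|d|:=\|q_0\|_{H^s}+\|g_0\|_{H^{\sigma_0}(\R)}+\|g_1\|_{H^{\sigma_1}(\R)},\qquad z:=K_0g_0+K_1g_1.
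\]
Identity \eqref{weak} passes to the limit, so $z$ solves the free equation with boundary data $g_0,g_1$. By Lemma \ref{dom}, compatibility says precisely that $q_0-z(\cdot,0)\in D^s$. Lemmas \ref{duh} and \ref{bdry} now give the following.

\begin{lem}\label{rep}
For compatible data $d$ and $F\in CL^2$, the solution of \eqref{lin} is $q=w+\I F$, where $w(t):=z(t)+S(t)\big(q_0-z(\cdot,0)\big)$. The map $d\mapsto w$ is linear, and $\|w\|_{X^s}\le C_0|d|$.
\end{lem}

\section{Nonlinear model}
From now on $s$ and $p$ are as in Theorem \ref{main}. In particular $H^s\subset L^\infty$.

\subsection{Local wellposedness}\label{lwp}
Let $q,\tilde q\in X^s$ have norms at most $R$, and let their initial values have $H^s$ norms at most $M$. Put $u=q-\tilde q$ and $F=f(q)-f(\tilde q)$.

Suppose that $\Gamma$ is a $C^1$ map on $\mathbb C=\R^2$ whose derivative is locally H\"older of order $\alpha\in(0,1]$. From $\Gamma(q)-\Gamma(\tilde q)=\big(\int_0^1\Gamma'(\tilde q+\rho u)\,d\rho\big)u$ we obtain, pointwise, $|\Gamma(q)-\Gamma(\tilde q)|\le C_R|u|$ and
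\begin{equation}\label{point}
\big|\delta_h\big(\Gamma(q)-\Gamma(\tilde q)\big)\big|\le C_R|\delta_hu|+C_R|u|\big(|\delta_hq|+|\delta_h\tilde q|\big)^\alpha.
\end{equation}
The map $f$ is smooth away from $0$ and homogeneous of degree $p+1$. We may therefore take $\Gamma=f$ with any $\alpha\le\min(p,1)$. If $p\ge2$, we may also take $\Gamma=f'$ with $\alpha=1$.

\begin{lem}\label{nonlin}
If $p\ge1$ or $\tilde q=0$, then for some $\gamma=\gamma(s)>0$,
\begin{equation}\label{key}
\|\I F\|_{X^s}\le C_M\|u(0)\|_{H^s}+C_RT_0^\gamma\|u\|_{X^s}.
\end{equation}
\end{lem}
\begin{proof}
Let $s<4$. If $\tilde q=0$, then $\omega_F\le C_R\,\omega_u$ because $f$ is locally Lipschitz. If $p\ge1$, then \eqref{point} gives
\[
\omega_F\le C_R\,\omega_u+C_R\|u\|_{CH^s}(\omega_q+\omega_{\tilde q}).
\]
In both cases $\|F\|_{Y^s}\le C_R\|u\|_{X^s}$, and Lemma \ref{duh} applies.

Let $s\ge4$, so that $p\ge2$. The ordinary chain rule gives $\|F(0)\|_{H^1}\le C_M\|u(0)\|_{H^1}$, $\|F\|_{CH^1}\le C_R\|u\|_{CH^1}$, and
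\[
F_t=f'(q)u_t+\big(f'(q)-f'(\tilde q)\big)\tilde q_t.
\]
Since $\|\phi\|_{L^\infty}^2\le2\|\phi\|\|\phi'\|$, the space $X^s$ embeds in $Z:=C^{1/2}([0,T_0];L^\infty)$. Thus $\|f'(q)\|_Z\le C_R$, and \eqref{point} with $\Gamma=f'$ gives $\|f'(q)-f'(\tilde q)\|_Z\le C_R\|u\|_{X^s}$. Finally, $\|Vy\|_{Y^{s-4}}\lesssim\|V\|_Z\|y\|_{Y^{s-4}}$, because $\frac{s-4}4<\frac12$ and
\[
\omega_{Vy}(h)\le\|V\|_Z\big(\omega_y(h)+\min(h,1)^{1/2}\|y\|_{Y^0}\big).
\]
So again $\|F\|_{Y^s}\le C_R\|u\|_{X^s}$, and Lemma \ref{duh} applies.
\end{proof}

\subsubsection*{Local existence}
Let $|d|\le M$. By Lemma \ref{rep}, we need a fixed point of $\Psi(q):=w+\I f(q)$. Take $R=2(C_0+C_M)M$, and choose $T_0$ with $C_RT_0^\gamma\le\frac12$. By \eqref{key} with $\tilde q=0$, the map $\Psi$ preserves the closed set
\[
\mathcal B=\{q\in X^s:\ q(\cdot,0)=q_0,\ \|q\|_{X^s}\le R\},
\]
which contains $w$. If $p\ge1$, then \eqref{key} shows that $\Psi$ is a contraction on $\mathcal B$.

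If $p<1$, then $s<4$. On $\mathcal B$ we still have
\begin{equation}\label{L2}
\|\I f(q)-\I f(\tilde q)\|_{Y^0}\le C_RT_0\|q-\tilde q\|_{Y^0}.
\end{equation}
For small $T_0$, the iterates $\Psi^n(w)$ therefore converge in $Y^0$ to a bounded function $q=\Psi(q)$. By Fatou's lemma $q\in Y^s$. Hence $f(q)\in Y^s$, and $q\in X^s$ by Lemma \ref{duh}. Lower semicontinuity of the norms gives $q\in\mathcal B$. In both cases $T_0$ depends on the data only through $M$.

\subsubsection*{Uniqueness}
Two solutions $q,\tilde q\in C([0,T_1];H^s)$ with the same data are bounded. By uniqueness for \eqref{lin}, their difference is $u=\I(f(q)-f(\tilde q))$. Thus $\|u(t)\|\le C\int_0^t\|u(\tau)\|\,d\tau$, and $u=0$ by Gronwall's inequality.

\subsubsection*{Continuous dependence}
Let $q,\tilde q$ be the solutions with data $|d|,|\tilde d|\le M$. For $p\ge1$, Lemma \ref{rep} and \eqref{key} give
\[
\|q-\tilde q\|_{X^s}\le(C_0+C_M)|d-\tilde d|+\tfrac12\|q-\tilde q\|_{X^s},
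\]
which is the Lipschitz bound.

\subsubsection*{Blow-up alternative}
Suppose that $T_{max}<T$ and that $\|q(t_n)\|_{H^s}$ is bounded for some $t_n\uparrow T_{max}$. The data $(q(t_n),g_0(t_n+\cdot),g_1(t_n+\cdot))$ are compatible and bounded, so they have a common existence time $T_1>0$. By \eqref{weak}, solutions on adjacent intervals that agree at the common endpoint form a solution. Hence $q$ extends to $[0,\min(T,t_n+T_1)]$, which is impossible for large $n$.

\medskip
This proves Theorem \ref{main}, apart from the Lipschitz bound for $p_s\le p<1$.

\subsection{Local smoothing and powers below one}
Let $p_s\le p<1$, so that $s<4$. It suffices to prove \eqref{key}, since the argument for continuous dependence then applies unchanged. We use a half-line form of the local smoothing estimate of \cite{KPV}. Below, $h$ and $h'$ run over $2^{\mathbb Z}$, and $E_h:=E([1/h,2/h))$.

\begin{lem}\label{smooth}
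For $G\in L^2(\R_+\times(0,T_0))$,
\[
\Big\|E_h\int_0^{T_0}S(-\tau)G(\tau)\,d\tau\Big\|\lesssim\min\big(\|G\|_{L^2_xL^2_t},\ h^{3/8}\|G\|_{L^1_xL^2_t}\big).
\]
\end{lem}
\begin{proof}
The first bound is trivial. Let $\Theta(y)=\pi^{-1/2}(e^{-y}-\cos y+\sin y)$. The classical transform $\Phi\phi(\xi)=\int_0^\infty\Theta(\xi x)\phi(x)\,dx$ is unitary on $L^2$; see \cite{Guinand} and \cite[Chapter VIII]{Titch}. Indeed, the Mellin transform of $\Theta$ at $\frac12+i\nu$ has squared modulus $(1+2\sinh^2\frac{\pi\nu}2)/\cosh\pi\nu=1$.

We have $\Theta''''=\Theta$ and $\Theta(0)=\Theta'(0)=0$. Integration by parts gives $\Phi A\varphi=\xi^4\Phi\varphi$ for $\varphi\in D(A)$ of bounded support. These functions form a core, so $\Phi$ diagonalizes $A$. It sends the integral in the lemma to $\int_0^\infty\Theta(\xi x)\widehat G(x,\xi^4)\,dx$, where $G$ is extended by zero and transformed in time. By Minkowski's inequality and the substitution $\lambda=\xi^4$, the norm to be estimated is at most
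\[
C\int_0^\infty\Big(\int_{1/h}^{2/h}|\widehat G(x,\lambda)|^2\lambda^{-3/4}\,d\lambda\Big)^{1/2}dx\lesssim h^{3/8}\|G\|_{L^1_xL^2_t}.\qedhere
\]
\end{proof}

Keep the notation $q,\tilde q,u,F$ of Section \ref{lwp}. Put $v=\I F$ and $b(h)=\sup_t\|E_hv(t)\|$. Then $\|A^{s/4}v(t)\|\lesssim[b]_s$, and \eqref{step} gives
\[
\omega_v(h)^2\lesssim\min(h,T_0)^2\|F\|_{Y^0}^2+\sum_{h'}\min(1,h/h')^2\,b(h')^2.
\]
By \eqref{dyadic}, it follows that
\begin{equation}\label{red}
\|v\|_{X^s}\lesssim T_0^{1-s/4}\|F\|_{Y^0}+[b]_s.
\end{equation}

Take $\alpha=p_s$ and $\varepsilon=h^{3/8}$, so that $h^{-(1-\alpha)s/4}=\varepsilon^{-\alpha}$. Define functions of $x$ by
\[
U=\|u\|_{L_t^{2/(1-\alpha)}(0,T_0)},\qquad Q_h=h^{-s/4}\big\||\delta_hq|+|\delta_h\tilde q|\big\|_{L_t^2(0,(T_0-h)_+)}.
\]
They satisfy
\begin{equation}\label{UQ}
\|U\|\lesssim\|u\|_{Y^s},\qquad\sum_h\|Q_h\|^2\le4R^2T_0.
\end{equation}
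The second bound is immediate. For the first, extend $u$ to $[0,1]$ by its value at $T_0$. The Slobodeckij formula for the norm of $H^{s/4}(0,1)$ gives $\|u\|_{L^2_xH_t^{s/4}}\lesssim\|u\|_{Y^s}$. Since $s>\frac12$, we have $\frac s4>\frac\alpha2$, and so $H^{s/4}(0,1)\subset L^{2/(1-\alpha)}(0,1)$.

On the range of $E_h$, the operator $S(h)-1$ is bounded below uniformly in $h$. We can therefore estimate $b(h)$ by \eqref{shift}. Split $\delta_hF$ into two terms according to \eqref{point}. By H\"older's inequality, the $L^2_t$ norm of the second is at most $C_Rh^{\alpha s/4}UQ_h^\alpha$. To this term we apply the first bound of Lemma \ref{smooth} on a measurable set $\Omega\subset\R_+$, and the second bound on its complement. We obtain
\begin{equation}\label{best}
b(h)\le C_R\big(\min(h,T_0)\|u\|_{Y^0}+T_0\,\omega_u(h)+h^{s/4}\beta_h\big),
\end{equation}
where
\[
\beta_h:=\inf_\Omega\Big(\varepsilon^{-\alpha}\|UQ_h^\alpha\|_{L^2(\Omega)}+\varepsilon^{1-\alpha}\|UQ_h^\alpha\|_{L^1(\R_+\setminus\Omega)}\Big).
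\]
We claim that
\begin{equation}\label{beta}
\sum_h\beta_h^2\lesssim\|U\|^2\Big(\sum_h\|Q_h\|^2\Big)^\alpha.
\end{equation}
By homogeneity, assume $\|U\|=\sum_h\|Q_h\|^2=1$. Take $\Omega=\{U\le\varepsilon\}$. Young's inequality gives
\[
\varepsilon^{-\alpha}UQ_h^\alpha\le Q_h+U\Big(\frac U\varepsilon\Big)^{\frac\alpha{1-\alpha}},\qquad
\varepsilon^{1-\alpha}UQ_h^\alpha\le Q_h^2+U^2\Big(\frac\varepsilon U\Big)^{\frac{2-2\alpha}{2-\alpha}}
\]
on $\Omega$ and on its complement, respectively. For fixed $x$, the last factors form geometric sequences in $h$ whose terms are at most $1$. Summing in $h$ before integrating in $x$, we see that the $L^2$ terms in $\beta_h$ are bounded in $\ell^2$, and the $L^1$ terms are bounded in $\ell^1\subset\ell^2$. This proves \eqref{beta}.

Together, \eqref{red}--\eqref{beta} give \eqref{key} with $\gamma=\min(1-\frac s4,\frac\alpha2)$. The proof of Theorem \ref{main} is complete.

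\subsection{Powers below the threshold}
We now prove Theorem \ref{small}.

\subsubsection*{Continuity}
Let $d_n\to d$ with $|d_n|\le M$, and write the solutions as $w_n+v_n$ and $w+v$. By Lemma \ref{rep} and \eqref{L2}, $w_n\to w$ in $X^s$ and $v_n\to v$ in $Y^0$. Let $m_n$ be the majorant \eqref{major} for $v_n$. Since $\omega_{v_n}\le2m_n$,
\[
m_n(h)\le C_RT_0\big(\omega_{w_n}(h)+2m_n(h)\big)+C_R\min(h,T_0).
\]
For $T_0$ small in terms of $R$, we absorb $m_n$ on the left. As $w_n$ converges in $Y^s$, the series $[m_n]_s^2$ then have uniformly small tails. Applying \eqref{Dnorm} to $v_n(t)-v(t)$, we conclude that $v_n\to v$ in $CH^s$.

\subsubsection*{Failure of the Lipschitz bound}
Since $p<p_s$, we can fix $\nu>0$ with $p\big(s+\frac{3+\nu}2\big)<s$. Fix also $\chi\in C_c^\infty(\R_+)$ with $\chi\ge0$ and $\|\chi\|=1$. For $N\ge1$ and $c\in\{0,1\}$, set
\begin{gather*}
\ell=N^{3+\nu},\qquad a=N^{-s}\ell^{-1/2},\qquad\chi_\ell(x)=\ell^{-1/2}\chi(x/\ell),\\
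\psi=\chi_\ell\,e^{i(Nx+N^4t)},\qquad W_c=N^{-s}(c\chi_\ell+\psi).
\end{gather*}
Then $|W_c|\lesssim a$, and $a^pN^s\to\infty$ as $N\to\infty$. Write $\mathcal L=i\partial_t+\partial_x^4$. Every term of $\mathcal L\psi$ contains a derivative of $\chi_\ell$, so
\begin{equation}\label{psi}
\|\mathcal L\psi\|\lesssim N^3/\ell=N^{-\nu},\qquad\|\psi\|_{H^{-s}(\R)}+\|\mathcal L\psi\|_{H^{-s}(\R)}\lesssim N^{-s}.
\end{equation}

Let $B$ be the bounded set of all data $(W_c(\cdot,0),0,0)$, and let $q^c$ be the corresponding solutions. Suppose that the flow is Lipschitz on $B$ for some $T_0$. Then the $q^c$ are uniformly bounded, and $u=q^1-q^0$ satisfies $\|u\|_{CH^s}\lesssim N^{-s}$. Integrating the identity $i\frac d{dt}(u,\psi)=(f(q^1)-f(q^0),\psi)-(u,\mathcal L\psi)$ and using \eqref{psi}, we get
\begin{equation}\label{upper}
\Big|\int_0^{T_0}\big(f(q^1)-f(q^0),\psi\big)\,dt\Big|\lesssim N^{-2s}.
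\end{equation}

We now compute this integral to leading order. The error $r=q^c-W_c$ has zero initial and boundary data. Since $\|f(W_c)-\mathcal LW_c\|\lesssim N^{-s}(a^p+N^{-\nu})$, Duhamel's formula and Gronwall's inequality give $\|r\|_{Y^0}=o(N^{-s})$. We also have $|f(q^c)-f(W_c)|\lesssim a^p|r|+|r|^{1+p}$ and $\|\psi\|_{L^{2/(1-p)}}\simeq\ell^{-p/2}$. Hence
\[
\big|(f(q^c)-f(W_c),\psi)\big|\lesssim a^p\|r\|+\ell^{-p/2}\|r\|^{1+p}=o(a^pN^{-s}).
\]
Let $P_c(y)=|c+e^{iy}|^p(1+ce^{-iy})$, and let $\langle P_c\rangle$ be its mean over a period. Uniformly in $t$,
\begin{align*}
(f(W_c),\psi)&=\kappa a^pN^{-s}\int\chi(y)^{p+2}P_c(N\ell y+N^4t)\,dy\\
&=\kappa a^pN^{-s}\Big(\langle P_c\rangle\int\chi^{p+2}\,dy+o(1)\Big).
\end{align*}
Here $\langle P_0\rangle=1$, while Jensen's inequality gives $\langle P_1\rangle=\frac12\langle|1+e^{iy}|^{p+2}\rangle\ge2^{p/2}>1$. For large $N$, the left side of \eqref{upper} is therefore at least a positive constant times $a^pN^{-s}$. This contradicts $a^pN^s\to\infty$ and proves Theorem \ref{small}.

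\end{document}
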